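\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Comment on: The explanations of the beta relaxation in tripropylene
glycol by J. C. Dyre and N. B. Olsen, Phys. Rev. Lett. 91, 155703 (2003),
and by U. Buchenau and S. Kahle, cond-mat/0310548}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{64.70.Pf, 77.22.Gm}
\maketitle

Dyre and Olsen \cite{dyre} measured how the height $\chi''_p$ and the
frequency $\omega_p$ of the dielectric beta peak of tripropylene glycol
respond to the bath temperature $T$ and to the fictive temperature $T_f$.
Their data, referred to 183 K (note 32 of \cite{dyre}), amount to the four
slopes
\begin{equation}\label{data}
\begin{aligned}
a&=\frac{\partial\ln\chi''_p}{\partial\ln T}=2.68,&
b&=\frac{\partial\ln\chi''_p}{\partial\ln T_f}=12.23,\\
c&=\frac{\partial\ln\omega_p}{\partial\ln T}=17.31,&
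d&=\frac{\partial\ln\omega_p}{\partial\ln T_f}=-23.01,
\end{aligned}
\end{equation}
where $b$ and $d$ are the equilibrium minus the instantaneous values. They
conclude (i) from $a$, that the two minima of a relaxing unit differ in
energy by $\Delta=3.84\,k_BT$, and (ii) from $d$, that its barrier grows with
$T_f$. Buchenau and Kahle \cite{bk} objected that an elastic interaction
between the units can replace both conclusions. Later work has nevertheless
applied the asymmetric model to the glycols \cite{grz}, attributed the
asymmetry to an elastic back stress \cite{back}, and quoted $3.8\,k_BT$ as
the value required by the experiment \cite{sound}.

But the objection holds in a much stronger form than the one given in
\cite{bk}. I solve exactly a model of strictly symmetric double wells with
fixed barriers and weak pair couplings. It reproduces all four slopes,
together with the complete spectrum of any sufficiently broad Cole-Cole peak
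and of a wide class of other peaks. The asymmetry which the couplings
generate can be made arbitrarily small. I show first that this is impossible
with frozen asymmetries, both for independent units and in the scheme of
\cite{bk}. Table I compares the results.

\begin{table}[b]
\caption{Asymmetry in the explanations of the instantaneous increase of the
loss. The rms values are weighted with the contribution to the peak. The last
four rows are results of this Comment.}
\begin{ruledtabular}
\begin{tabular}{lr}
Explanation & $\Delta/k_BT$\\
\hline
Single double well \cite{dyre,sound} & 3.84\\
Distribution of \cite{bk} (rms) & 3.14\\
Frozen $\Delta$, independent units (rms) & $>2.97$\\
Frozen $\Delta$, with eq. (\ref{bkeq}) (largest) & $>1.54$\\
Eq. (\ref{ham}), $T_c=185$ K (largest) & 0.36\\
Eq. (\ref{ham}), $T_c\to T$ (largest) & $\to0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Consider independent units \cite{gp} with an arbitrary frozen distribution of
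barriers $V$ and asymmetries $\Delta$. Put $x=\Delta/2k_BT$,
$\tau=\tau_0\exp(V/k_BT)$ and $u=\ln\omega\tau$. The loss of a unit is
proportional to $T^{-1}\sech^2x\,\sech u$. Let $\langle\cdots\rangle$ be the
average weighted with this loss at $\omega_p$. One has
$T\partial u/\partial T=\ln\omega\tau_0-u$, and $\langle\tanh u\rangle=0$ at
the maximum. Therefore
\begin{equation}\label{sum}
a=\langle2x\tanh x\rangle-1+\eta,\qquad
\eta=\langle u\tanh u\rangle\ge0.
\end{equation}
The number $\eta$ is fixed by the measured shape of the peak,
\begin{equation}\label{eta}
1-\eta=\int_0^\infty\!\left[1-
\frac{\chi''(\omega_pe^t)+\chi''(\omega_pe^{-t})}{2\chi''_p}\right]
\frac{\cosh t\,dt}{\sinh^2t}.
\end{equation}
This follows by summing over the units the identity
\begin{multline*}
(1-u\tanh u)\sech u=\int_0^\infty\frac{\cosh t\,dt}{\sinh^2t}\\
\times\left[\sech u-\tfrac12\sech(u+t)-\tfrac12\sech(u-t)\right].
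\end{multline*}
Both sides have the Fourier transform
$(\pi^2k/2)\tanh(\pi k/2)\sech(\pi k/2)$. The left side is the derivative of
$u\sech u$, and on the right side one integrates by parts and uses
$\int_0^\infty\sin kt\,dt/\sinh t=(\pi/2)\tanh(\pi k/2)$.

At the highest maximum of the loss the integrand of eq. (\ref{eta}) is
nonnegative, so $\eta<1$. Since $x\tanh x$ is concave in $x^2$,
eq. (\ref{sum}) gives $2x_{\rm rms}\tanh x_{\rm rms}>a$, that is
$\Delta_{\rm rms}>2.97\,k_BT$. A single asymmetry with a broad barrier
distribution approaches this bound, while the value of \cite{dyre} belongs to
the Debye case $\eta=0$. If the rate carries the additional factor $\cosh x$
used in \cite{dyre}, eq. (\ref{sum}) gains the term
$-\langle(x\tanh x-\ln\cosh x)\tanh u\rangle$. The quantity in parentheses
lies between 0 and $\ln2$, so this term is at most $\frac12\ln2$, and the
bound is still above $2.6\,k_BT$.

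The scheme of \cite{bk} does not escape from a large asymmetry. There the loss
is proportional to $Tf(V)$, with
\begin{equation}\label{bkeq}
f(V)=f_0(V)\Big[1-3\int_0^Vf_0(v)dv\Big]^{-2/3}
\end{equation}
and $f_0(V)\propto T^{-1}\int n(V,\Delta)\sech^2x\,d\Delta$ for a frozen
density $n(V,\Delta)$. A slope $a>1$ requires $f_0$ to rise with $T$ at some
barrier. For any $n$, this needs units with $2x\tanh x>1$, that is
$|\Delta|>1.54\,k_BT$. The actual choice $n\propto\cosh(\Delta/2k_BT_f)$ gives
the weight $\sech x$ at $T=T_f$. Then $\langle x^2\rangle=\pi^2/4$ and
$\Delta_{\rm rms}=\pi k_BT$, not far from the value it was meant to avoid.

The way out is to let the interaction determine the asymmetry itself. Take
units $\sigma_i=\pm1$ with electric dipoles $\mu_i\sigma_i$, $\mu_i=\pm\mu$,
in a volume $\Omega$. Of these, $N_1=n_1\Omega$ couple to a common internal
strain ($\gamma_i=1$) and $n_2\Omega$ do not ($\gamma_i=0$). In a field $E$
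the energy is
\begin{equation}\label{ham}
H=-\frac{k_BT_c}{2N_1}\Big(\sum_i\gamma_i\sigma_i\Big)^2
-\frac{g\Omega}{2}P^2-\Omega EP,
\end{equation}
with $P=\sum_i\mu_i\sigma_i/\Omega$ and $g>0$. At $E=0$ there are only pair
terms, each of order $1/\Omega$. A fraction $p_j$ of each kind of unit has the
barrier $V_j$, with both signs of $\mu_i$ equally frequent. A unit jumps with
the rate \cite{glauber} $[1-\sigma_i\tanh(h_i/k_BT)]/2\tau_j$, where
\begin{equation}
\tau_j=\tau_0e^{V_j/k_BT},\qquad h_i=\gamma_ik_BT_c\,m+\mu_i(E+gP)
\end{equation}
and $m=\sum_i\gamma_i\sigma_i/N_1$. Its asymmetry is $2|h_i|$. As in
\cite{bk}, the fictive temperature acts through a number of relaxing units.
Here it changes $n_2$ and nothing else. As in both earlier papers, the slopes
at fixed $T_f$ refer to units in equilibrium at $T$.

The ingredients are classical. The first term of eq. (\ref{ham}) is the
mean-field antiferromagnet, whose parallel susceptibility rises on heating
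\cite{vv}. The second is the local field which slows down an order-disorder
ferroelectric \cite{mason}. Asymmetries generated by interactions occur in
mean-field glass models \cite{kuehn}, and Dyre and Olsen themselves suspected
a broken symmetry below the merging of the alpha and beta processes. What is
new here are the bounds, the exact slopes for arbitrary spectra, and their
consequence for the experiment.

For a jump process whose rates are smooth functions of finitely many
occupation fractions, these fractions converge to the solution of the rate
equations on every finite time interval as the system grows \cite{kurtz}. I
take this limit first. The mean $s$ of each class of identical units then
obeys, without approximation, the equation \cite{sk}
$\tau_j\dot s=-s+\tanh(h/k_BT)$.

For $T<T_c$, $E=0$ and $g\mu^2(n_1+n_2)<k_BT$, the equilibrium state has
$P=0$ and
\begin{equation}\label{x}
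m=\pm\tanh x,\qquad x\coth x=T_c/T.
\end{equation}
To see this, split the means of two classes with opposite $\mu_i$ by
$\pm\epsilon$. This leaves $m$ unchanged and costs at least
$k_BT\epsilon^2/2$ of free energy per unit, because the entropy has the second
derivative $-k_B/(1-s^2)\le-k_B$. By the Schwarz inequality, the $g$ term
gains at most $g\mu^2(n_1+n_2)\overline{\epsilon^2}/2$ per unit. So all
splittings vanish, and the Curie-Weiss problem with the solution (\ref{x})
remains. The coupled units have the asymmetry $2xk_BT$, which goes to zero as
$T_c\to T$. The other units have none.

Now linearize the rate equations in $E\propto e^{i\omega t}$. Changes caused
by $m$ are even in $\mu_i$ and cancel in $P$. Changes caused by $E+gP$ are odd
in $\mu_i$ and cancel in $m$. The susceptibility $\chi=\chi'-i\chi''$ is
therefore
\begin{gather}
\chi=\frac{\chi_0}{1-g\chi_0},\qquad
\chi_0=S\sum_j\frac{p_j}{1+i\omega\tau_j},\label{chi}\\
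S=\frac{\mu^2}{k_BT}\,(n_1\sech^2x+n_2).\label{S}
\end{gather}
This exact result takes the place of eq. (\ref{bkeq}).

Eq. (\ref{chi}) can be inverted. Let $\chi$ be any finite sum of Debye terms
with positive weights. As a function of real $z=i\omega$ it decreases between
its poles, so $1+g\chi$ has exactly one simple zero to the left of each pole.
At these zeros $\chi_0=\chi/(1+g\chi)$ has the positive residues
$-1/(g^2d\chi/dz)$. Hence $\chi_0$ is again a positive Debye sum, and
$gS=g\chi(0)/[1+g\chi(0)]<1$. The same argument with $1-g\chi_0$ shows that
$\chi$ is a positive Debye sum whenever $gS<1$.

The main result can now be stated. Write
$\partial=\partial/\partial\ln\omega$. {\it Let $\chi$ be any finite positive
Debye sum whose loss has a unique highest maximum at $\omega_p$, with
$\kappa=-\partial^2\ln\chi''>0$ there. Assume
$\chi'(\omega_p)\ge\pi\chi(0)/8$, which holds for every symmetric peak. Define
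$\eta$ by eq. (\ref{eta}) and $R=-\partial\ln\chi'/\kappa$ at $\omega_p$.
Prescribe any $c$ and any slopes with}
\begin{equation}\label{range}
\tfrac13\le a\le2+\eta,\qquad b>0,\qquad 0<-d/b<R.
\end{equation}
{\it Then, for every sufficiently small $x>0$, the parameters of the model can
be chosen such that at the given temperature it has the susceptibility $\chi$
at all frequencies, the four prescribed slopes, and no asymmetry above
$2xk_BT$. No barrier, asymmetry or jump rate depends on $T_f$.}

The proof begins with feature (i). Differentiating eqs. (\ref{x}) and
(\ref{S}), one finds $\partial\ln S/\partial\ln T=A-1$ with
\begin{equation}\label{A}
A=wA_0,\qquad A_0=\frac{2x(\cosh2x-1)}{\sinh2x-2x}>3,
\end{equation}
where $w=n_1\sech^2x/(n_1\sech^2x+n_2)$. The inequality holds because the
terms of order $x^{2k+1}$ in numerator and denominator have the ratio
$2k+1\ge3$. This is the decisive difference from a frozen asymmetry, for which
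$A_0$ would be $2x\tanh x$ and would vanish with $x$. A self-consistent
asymmetry falls the more steeply on heating the smaller it is. By the choice
of $w$, every $A$ in $(0,3]$ is available at every $x>0$.

One also needs the temperature dependence of the relaxation times. Let
$D=1/(1+ie^u)$ be a Debye term, let the index $t$ denote the value at the
frequency $\omega e^t$, and define the principal value integral
\[
{\cal L}F={\rm P}\!\int_{-\infty}^\infty\frac{(F_t-F)\,dt}{4\sinh^2(t/2)}.
\]
With $\zeta=ie^u$ and $r=e^t$, partial fractions give
\begin{equation}\label{LD}
\begin{split}
{\cal L}D&=-\frac{\zeta}{1+\zeta}\,{\rm P}\!\int_0^\infty
\frac{dr}{(r-1)(1+\zeta r)}\\
&=\frac{\zeta\ln\zeta}{(1+\zeta)^2}=-(u+i\pi/2)\,\partial D.
\end{split}
\end{equation}
Since $T\partial u/\partial T=\ln\omega\tau_0-u$, it follows that
\[
T\frac{\partial\chi_0}{\partial T}=(A-1)\chi_0
+(\ln\omega\tau_0+i\pi/2)\,\partial\chi_0+{\cal L}\chi_0.
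\]
Multiply this by $d\chi/d\chi_0=(1+g\chi)^2$ and use
\[
(1+g\chi)^2(\chi_{0,t}-\chi_0)=\chi_t-\chi-\frac{g(\chi_t-\chi)^2}{1+g\chi_t}.
\]
The result is
\begin{equation}\label{dT}
\begin{split}
T\frac{\partial\chi}{\partial T}={}&(A-1)\chi(1+g\chi)
+\ln(\omega\tau_0)\,\partial\chi\\
&+\Big[\frac{i\pi}{2}\partial\chi+{\cal L}\chi\Big]-Q,\\
Q={}&g\int_{-\infty}^\infty\frac{(\chi_t-\chi)^2}{1+g\chi_t}\,
\frac{dt}{4\sinh^2(t/2)}.
\end{split}
\end{equation}
By eq. (\ref{LD}), the square bracket is the sum of $-u\,\partial D$ over the
Debye terms of $\chi$ itself. Its loss part at $\omega_p$ is $\eta\chi''_p$.
The term with $\tau_0$ does not change the height of the peak. Thus
\begin{equation}\label{a}
a=(A-1)(1+\delta)+\eta+\rho,\qquad\delta=2g\chi'(\omega_p),
\end{equation}
where $\rho={\rm Im}\,Q(\omega_p)/\chi''_p$ depends only on $\chi$ and $g$.

The remainder $\rho$ has a bound which is independent of the peak shape. A
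single Debye term satisfies $|D_t-D|^2=4\sinh^2(t/2)D''D''_t$. The Schwarz
inequality then gives $|\chi_t-\chi|^2\le4\sinh^2(t/2)\chi''\chi''_t$. With the
phase $\psi=-\arg(1+g\chi)\ge0$,
\begin{equation}\label{rho}
|\rho|\le\int\sin\psi_t\,dt\le\int\psi_t\,dt=\frac\pi2\ln[1+g\chi(0)].
\end{equation}
The last step is Bode's phase area theorem \cite{bode}. Here it follows
directly from $1+g\chi=\prod_j(z+1/\tau_j)/(z+1/\tilde\tau_j)$, where
$\tilde\tau_j$ are the relaxation times of $\chi$, since each factor
contributes $(\pi/2)\ln(\tilde\tau_j/\tau_j)$ to the integral.

By assumption $g\chi(0)\le4\delta/\pi$, so
$|\rho|\le(\pi/2)\ln(1+4\delta/\pi)$. This is at most $2\delta$. It is also
below $\delta+1/3$, because its excess over $\delta$ is largest at
$\delta=\pi/4$, where it equals $0.303$. Eq. (\ref{a}) therefore gives
$a<1/3$ at $A=0$ and $a\ge2+\eta$ at $A=3$. Every $a$ in the range
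(\ref{range}) is reached with some $A$ in $(0,3]$, whatever the value of $g$.

Feature (ii) comes from the second term of eq. (\ref{ham}). Aging changes
only $S$, and eq. (\ref{chi}) gives
$\partial\chi/\partial\ln S=\chi(1+g\chi)$, or
\begin{equation}\label{age}
\frac{\partial\ln\chi''(\omega)}{\partial\ln S}=1+2g\chi'(\omega).
\end{equation}
The right side exceeds one and decreases strictly with $\omega$. So the ratio
of the loss at a larger $S$ to the loss at a smaller $S$ decreases with
$\omega$, and the highest maximum must move to a lower frequency. The growth
of enhancement and peak shift with the density of units, found in \cite{bk}
for a Lorentzian, thus holds in this model for every barrier distribution.
With $\nu=(1-w)\,d\ln n_2/d\ln T_f$, eq. (\ref{age}) and its frequency
derivative at $\omega_p$ give
\begin{equation}\label{bd}
b=(1+\delta)\nu,\qquad-\frac db=\frac{\delta}{1+\delta}R.
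\end{equation}

The parameters can now be fixed one after the other. The ratio $d/b$
determines $\delta$ and hence $g$. The inversion of eq. (\ref{chi}) determines
$S$, $p_j$ and $\tau_j$. Choose any $x>0$ with $\sinh^2x<1/g\chi(0)$, and
$T_c$ from eq. (\ref{x}). The state is then the equilibrium one, because
$g\mu^2(n_1+n_2)/k_BT\le gS\cosh^2x<1$. The slope $a$ determines $A$ and
$w=A/A_0<1$, which together with $S$ fixes $n_1$ and $n_2$. The slope $b$
determines $d\ln n_2/d\ln T_f$. Finally, at fixed $\tau_j$ only the second
term of eq. (\ref{dT}) contains $\tau_0$, and it contributes
$-\ln\omega_p\tau_0$ to $c$. So $c$ determines $\tau_0$, and
$V_j=k_BT\ln(\tau_j/\tau_0)$ \cite{tail}. This completes the proof.

The result does not depend on the omission of the factor $\cosh x$ from the
rates. If one includes it, one raises the barriers of the coupled units by the
value of $k_BT\ln\cosh x$ at the reference temperature. Eq. (\ref{dT}) then
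only gains a real constant times $\partial\chi$, which is absorbed in
$\tau_0$.

The beta peak of tripropylene glycol has been described \cite{koehler} by the
Cole-Cole function $\chi=\chi(0)/[1+(i\omega/\omega_p)^\alpha]$. I assume
$\alpha\le1/2$, as is usual for secondary relaxations; I have not fitted the
spectra. With $C=\cos(\pi\alpha/2)$,
\[
\frac{\chi''_t}{\chi''_p}=\frac{1+C}{\cosh\alpha t+C},\qquad
\frac{2\chi'_t}{\chi(0)}=1-\frac{\sinh\alpha t}{\cosh\alpha t+C}.
\]
Hence $R=1/\alpha\ge2$, above the measured $-d/b=1.88$. The integrand of
eq. (\ref{eta}) increases with $\alpha$. For $\alpha=1/2$ it has elementary
partial fractions in $\cosh(t/2)$, and the integral is
$(2+\sqrt2)(\pi-2)/4-1/\sqrt2=0.267$. Hence $2+\eta>2.73$, above the measured
$a=2.68$. The inequalities are strict, so they also hold for fine Debye
approximations of the Cole-Cole function. The data (\ref{data}) thus lie in
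the range (\ref{range}).

Eq. (\ref{bd}) gives $\delta=g\chi(0)<16$ for all these $\alpha$. One may
therefore take $T_c=185$ K, the highest temperature entering
eq. (\ref{data}). At 183 K this gives $\sinh^2x=0.033$ and
$\Delta=0.36\,k_BT$, a tenth of the accepted value. A weak asymmetry does not
need such a close $T_c$. For $\alpha=0.4$ one has $\delta=3.0$, and
$T_c=195$ K gives $\Delta=0.89\,k_BT$. Moreover, eq. (\ref{chi}) maps a
Cole-Cole function onto one with the same $\alpha$. Aging by any finite amount
at the reference temperature then only rescales the peak and shifts it, with
$\omega_p^{-\alpha}\propto1+g\chi(0)$. This is the invariance of shape assumed
in \cite{dyre}, and it looks like a common rise of all barriers although no
barrier changes.

For a finite step from $T_1$ to $T_2>T_1$ there is little room for further
improvement. Take any two-level units obeying mean-field equations, with
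arbitrary temperature-independent bare asymmetries and symmetric couplings
$J_{ik}$. The relaxation strength is proportional to
$\sum_{ik}\mu_i[(\Lambda-J)^{-1}]_{ik}\mu_k$, where $\Lambda$ is diagonal with
the entries $k_BT\cosh^2x_i$, and $\Lambda-J$ is positive definite in a stable
state. If $\cosh^2x_i\le T_2/T_1$ at $T_1$ for all $i$, then
$\Lambda(T_1)\le k_BT_2\le\Lambda(T_2)$, and the strength cannot rise. A rise
therefore needs a unit with
\begin{equation}\label{floor}
\sinh^2x_i>(T_2-T_1)/T_1.
\end{equation}
The bound is sharp, since eq. (\ref{ham}) with $n_2=0$, $g\to0$ and
$T_1<T_c\le T_2$ gives a rise exactly when (\ref{floor}) holds. For the step of
0.672 K from 184 K in \cite{dyre} it reads $\Delta>0.12\,k_BT$. The model with
$T_c=185$ K has $0.26\,k_BT$ at that temperature.

These results do not show that tripropylene glycol really orders in this way.
The couplings have infinite range, and $g$ is a fitted parameter, much
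stronger than a Lorentz field. Four parameters are spent on four slopes, and
the full cooling curves of \cite{dyre} have not been fitted. Very close to
$T_c$, the relaxation of $m$ would also become too slow to count as
instantaneous. The mechanism can be tested, because by eq. (\ref{S}) fast
heating beyond $T_c$ turns the rise of the relaxation strength abruptly into a
decrease. But the four measured slopes, even with the whole spectrum of the
peak added, imply neither a strong asymmetry nor a barrier which depends on
the fictive temperature.

\begin{thebibliography}{99}
\bibitem{tail} Relaxation times below $\tau_0$, such as those in the extreme
tail of a Cole-Cole function, formally have $V_j<0$. This happens in any
Arrhenius description of such a tail and does not affect the derivation.
\end{thebibliography}

\end{document}
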